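\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ce}{{\mathcal E}}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\ci}{{\mathcal I}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
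\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Directional Properties of Substitution Tilings]{Directional Ergodicity, Weak Mixing and Eigenvalues for Substitution Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the $\R^d$-action of a primitive aperiodic substitution tiling with finite local complexity and an arbitrary expansion map. For every linear subspace $L\subseteq\R^d$ we determine whether the restriction of $T$ to $L$ is ergodic or weak mixing, and we characterize its eigenvalues. The answers are governed by a finite set of subspaces along which the tiles line up in rows. If $T$ is weak mixing, then it is weak mixing in every direction not contained in one of at most $d$ exceptional subspaces, and this bound is attained. In particular, a weakly mixing substitution tiling of the plane is weak mixing in all but at most two directions, and in all directions unless its tiles lie in rows. This proves a conjecture of Robinson, Rosenblatt and \c Sahin in a sharp form. Their conjecture on the ergodic directions of the table tiling also follows. The main tool is an extension of the Host--Solomyak eigenvalue condition from atoms of the spectral measure to affine subspaces of positive measure.
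\end{abstract}

\maketitle

\section{Introduction}

The question of which subgroups of an ergodic $\R^d$-action act ergodically goes back to Pugh and Shub \cite{PS} in 1971, and it became part of the subject of \emph{directional dynamics} that grew out of Milnor's work \cite{Mil}. A direction is a linear subspace $L\subseteq\R^d$. Robinson, Rosenblatt and \c Sahin \cite{RRS} developed a theory of directional ergodicity and weak mixing in which the obstructions are the \emph{walls} of the spectral measure, the affine subspaces of positive measure. (See \cite{RS} and \cite{LLY} for recent continuations.) They showed that a weak mixing $\R^2$-action has at most countably many non-weak mixing directions, and that every countable set occurs for some Gaussian action.

The main problem left open in \cite{RRS} is to find the directional properties of natural actions that are weak mixing but not mixing. The examples proposed there are substitution tilings of finite local complexity (FLC), which are never mixing \cite{Sol97}. It is conjectured in \cite[Section 7]{RRS} that a weakly mixing FLC substitution tiling of the plane is typically weak mixing in every direction. A second conjecture \cite[Example 5.9]{RRS} concerns the table tiling, which has mixed spectrum, and asserts that its eigenvalues account for all of its non-ergodic directions. Our goal is to solve this problem for all primitive aperiodic FLC substitution tilings. We make no assumption on the dimension, the shapes of the tiles, or the expansion map $\phi$.

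The $0$-dimensional walls of these actions, their eigenvalues, were characterized by Solomyak \cite{Sol97,Sol07}, following Host \cite{Host} in the symbolic case. A vector $\xi$ is an eigenvalue if and only if $e^{2\pi i\xi\cdot\phi^nz}\to1$ for every return vector $z$. Later work bounds the spectral measure of small balls, under algebraic hypotheses on $\phi$ or for typical deformations of the tiles (see \cite{BS,MM,ST,Tre}). Such bounds rule out a line only if the measure of a ball of radius $r$ is $o(r)$, which fails for product tilings. To our knowledge, the countability theorem of \cite{RRS} has been the only general result on walls of positive dimension.

Section~\ref{s:def} contains definitions and examples. The central notion is that of a \emph{row direction}, a subspace $M$ such that the tiles of each type lie along a uniformly discrete family of translates of $M$. In Section~\ref{s:crit} we prove our main tool (Theorem~\ref{t:crit}). It says that almost every point $\xi$ of a wall perpendicular to $L$ satisfies the eigenvalue condition along those $n$ for which $z$ is close to $\phi^{-n}L$. What makes this useful is that ``close'' means within a distance $\eps$ that depends only on the substitution.

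In Section~\ref{s:walls} we deduce that there is a \emph{finite} set $\cR$ of row directions, permuted by $\phi$, such that each wall measure in the spectral measure is perpendicular to a member of $\cR$ (Theorem~\ref{t:walls}). This leads to a characterization of the eigenvalues in every direction (Theorem~\ref{t:eig}), of which Solomyak's theorem is the case $L=\R^d$.

Section~\ref{s:struct} contains our main result, Theorem~\ref{t:main}. Let $\Sigma_T$ be the group of eigenvalues of the action $T$. We show that there are \emph{exceptional} row directions $M_1,\dots,M_r$, with
\[
\dim\spn(\Sigma_T)+\sum_{i=1}^r(d-\dim M_i)\le d,
\]
such that a direction is non-ergodic if and only if it is perpendicular to a nonzero eigenvalue or is contained in some $M_i$. It follows that a direction is ergodic if and only if it is topologically transitive. For a weakly mixing tiling of the plane there are at most two exceptional directions. There are none if the tiles do not lie in rows, and this is automatic when $\phi^2$ has no real eigenvalue (Corollary~\ref{c:plane}). Product tilings have two, so the word ``typically'' cannot be removed from the first conjecture. The second conjecture follows because $r=0$ whenever the eigenvalues span $\R^d$ (Example~\ref{ex:table}).

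In Section~\ref{s:add} we show that the rows themselves form a pattern of finite local complexity, which gives a further algebraic obstruction to exceptional directions, and we apply our results to substitution $\Z^d$-actions. We close with some questions.

\section{Definitions and motivating examples}\label{s:def}

We write $\ee(s)=e^{2\pi is}$ and let $B_R$ be the closed ball of radius $R$ about $0\in\R^d$. The Grassmannian of $e$-dimensional subspaces of $\R^d$ is $\G_{e,d}$, and $\G_d=\bigcup_{e=0}^d\G_{e,d}$. For $M\in\G_d$ we let $\pi_M$ be the orthogonal projection onto $M^\perp$.

\subsection{Directions and walls}

Let $T$ be an ergodic $\R^d$-action on a Lebesgue probability space $(X,\mu)$, and let $U^tf=f\circ T^t$. The spectral measure $\sigma_f$ of $f\in L^2(X,\mu)$ is defined by
\[
(U^tf,f)=\int_{\R^d}\ee(\xi\cdot t)\,d\sigma_f(\xi).
\]
We let $\sigma^T$ be a measure of maximal spectral type on $L^2(X,\mu)$. Its atoms form the countable group $\Sigma_T$ of eigenvalues.

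We follow the terminology of \cite{RRS}. A \emph{direction} is a nonzero subspace $L\in\G_d$. The sets $\ce_T$ and $\cw_T$ consist of the directions $L$ for which the restriction $T^{|L}$ is ergodic and weak mixing, respectively. A nonzero $f\in L^2(X,\mu)$ is a \emph{direction $L$ eigenfunction}, with \emph{direction $L$ eigenvalue} $\ell\in L$, if $U^tf=\ee(\ell\cdot t)f$ for all $t\in L$. Equivalently, $\sigma_f$ is concentrated on $\ell+L^\perp$.

\begin{dfn}
An affine subspace $P\subseteq\R^d$ is a \emph{wall} if $\sigma^T(P)>0$. A wall $P$ is a \emph{carrier} if the restriction of $\sigma^T$ to $P$ is not concentrated on countably many affine subspaces of smaller dimension.
\end{dfn}

These are the carriers of the wall measures in the decomposition of \cite[Proposition 5.6]{RRS}. By induction on dimension, every wall is, up to a null set, a countable union of carriers contained in it. A vector $\ell\in L$ is a direction $L$ eigenvalue if and only if $\ell+L^\perp$ is a wall.

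\begin{lem}[{\cite[Proposition 2.17]{RRS}}]\label{l:ew}
If $T$ is weak mixing then $\ce_T=\cw_T$.
\end{lem}

Indeed, the eigenspaces of an ergodic $T^{|L}$ are one-dimensional and $T$-invariant, so they consist of eigenfunctions for $T$. This does not require $T$ to be free, and we will apply it to factors that are not. If $T$ is not weak mixing then of course $\cw_T=\emptyset$.

\subsection{Substitution tilings}

We refer to \cite{Rob04} and \cite{Sol07} for background. Fix prototiles $\tau_1,\dots,\tau_m$. These are labeled compact subsets of $\R^d$, each the closure of its interior, and we place them so that $0$ is an interior point of each. A translate $\tau=\tau_i+c$ is a \emph{tile} of type $i$ with \emph{marker} $c(\tau)=c$. A \emph{patch} is a finite set of tiles with disjoint interiors. For a tiling $x$, we let $\Lambda(x)$ be its set of markers, $\Lambda_i(x)$ the set of markers of type $i$, and $x[R]$ the patch of tiles that meet $B_R$.

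Let $\phi$ be a linear map of $\R^d$ that is \emph{expanding}, meaning that all its eigenvalues have modulus greater than $1$. A \emph{substitution} with expansion $\phi$ assigns to each $\tau_i$ a patch $\omega(\tau_i)$ with union $\phi\tau_i$. It extends to tiles by $\omega(\tau_i+c)=\omega(\tau_i)+\phi c$, and then to patches and tilings. Let $X$ be the set of tilings all of whose patches occur, up to translation, in some $\omega^n(\tau_i)$. Two tilings are close if they agree on a large ball after a small translation. We let $T^tx=x-t$.

We always assume that $\omega$ is \emph{primitive} (for some $n$, each $\omega^n(\tau_i)$ contains every type), \emph{FLC} (for each $R$ the patches $x[R]$, $x\in X$, fall into finitely many translation classes) and \emph{aperiodic} ($T$ is free). We then call $T$ a \emph{substitution action}. From now on $T$ is such an action. We use the following known facts.

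\begin{enumerate}
\item[(F1)] The space $X$ is compact, and $T$ is minimal and uniquely ergodic (see \cite{Rob04,Sol07}). The invariant measure $\mu$ has full support. For every $R$ there is $\rho(R)$ such that for all $x,x'\in X$ one has $(T^sx')[R]=x[R]$ for some $s\in B_{\rho(R)}$.
\item[(F2)] The map $\omega$ is a homeomorphism of $X$ \cite{Sol98}.
\item[(F3)] Every $\alpha\in\Sigma_T$ has a continuous eigenfunction $f_\alpha$ with $|f_\alpha|=1$ \cite{Sol07}.
\item[(F4)] The eigenvalues of $\phi$ are algebraic integers (see \cite[Lemma 4.1]{Sol07}).
\end{enumerate}

Since $\omega T^t=T^{\phi t}\omega$, the map $\omega$ preserves $\mu$, and the unitary operator $U_\omega f=f\circ\omega$ satisfies
\begin{equation}\label{e:comm}
U^tU_\omega=U_\omega U^{\phi t}.
\end{equation}
Hence the transpose $\phi^*$ preserves the measure class of $\sigma^T$. It therefore permutes the eigenvalues, the walls and the carriers. Note that $\phi^*(L^\perp)=(\phi^{-1}L)^\perp$.

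The set of \emph{return vectors} is $\Xi=\bigcup_i(\Lambda_i(x)-\Lambda_i(x))$. It is countable, does not depend on $x\in X$, and satisfies $\phi\Xi\subseteq\Xi$.

\subsection{Row directions}

\begin{dfn}
A subspace $M\in\G_d$ is an \emph{$\eps$-row direction} if every $z\in\Xi$ with $\dist(z,M)<\eps$ belongs to $M$. It is a \emph{row direction} if this holds for some $\eps>0$.
\end{dfn}

Equivalently, for each $i$, distinct points of $\pi_M\Lambda_i(x)$ are at least $\eps$ apart. For convenience we include the trivial cases $M=\{0\}$ and $M=\R^d$.

\begin{lem}\label{l:rowbad}
If a direction $L$ is contained in a row direction $M\ne\R^d$, then $T^{|L}$ is neither topologically transitive nor ergodic.
\end{lem}

\begin{proof}
Let $M$ be an $\eps$-row direction, and let $O$ be the set of $x$ for which $\pi_M\Lambda_1(x)$ contains a point of norm less than $\eps/4$. This set is nonempty, open and $T^{|M}$-invariant. It is disjoint from $T^vO$ if $v\in M^\perp$ and $|v|=\eps/2$.
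\end{proof}

\begin{example}\label{ex:prod}
The substitution $a\mapsto abbb$, $b\mapsto a$ defines tilings of $\R$ with expansion $\theta=(1+\sqrt{13})/2$. This is not a Pisot number, so the $\R$-action is weak mixing \cite{Sol97}. For $d\ge2$, the product of $d$ copies is a weak mixing substitution action on tilings of $\R^d$ by boxes. The $d$ coordinate hyperplanes are row directions, and none of them is ergodic.
\end{example}

\begin{example}
If $\Xi\subseteq\Z^d$, as for the chair and table tilings \cite{Rob99}, then every subspace spanned by integer vectors is a row direction.
\end{example}

So there can be infinitely many row directions. This cannot happen when $\eps$ is fixed.

\begin{lem}\label{l:finite}
Let $\eps>0$.
\begin{enumerate}
\item For every $M\in\G_{e,d}$ there are $e$ linearly independent return vectors at distance less than $\eps$ from $M$.
\item There are finitely many $\eps$-row directions, and each is spanned by return vectors.
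\end{enumerate}
\end{lem}

\begin{proof}
We may assume $e\ge1$. The set $\Lambda_1(x)$ is uniformly discrete, and for some $R$ it meets every ball of radius $R$. So for large $s$ at least $cs^e$ of its points lie within distance $R$ of $M\cap B_s$, where $c>0$ is a constant. By the pigeonhole principle, $\pi_M$ maps a fixed proportion of these points into one set of diameter less than $\eps$. Their differences are return vectors at distance less than $\eps$ from $M$. If (1) failed, these points would lie in an affine subspace of dimension $e-1$, and their number would be $O(s^{e-1})$. This proves (1).

Let $z_1,\dots,z_e$ be given by (1). The subspaces at distance less than $\eps$ from each $z_j$ form a neighborhood of $M$ in $\G_{e,d}$. The only possible $\eps$-row direction in this neighborhood is $\spn(z_1,\dots,z_e)$. Thus (2) follows from the compactness of $\G_{e,d}$.
\end{proof}

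\section{An eigenvalue condition for walls}\label{s:crit}

\begin{thm}\label{t:crit}
There is $\eps>0$, depending only on $\omega$, with the following property. Let $L$ be a direction, $\ell\in L$ and $z\in\Xi$. Then for $\sigma^T$-almost every $\xi\in\ell+L^\perp$,
\begin{equation}\label{e:crit}
\sum_{\substack{n\ge0\\ \dist(z,\,\phi^{-n}L)<\eps}}|\ee(\xi\cdot\phi^nz)-1|^2<\infty.
\end{equation}
\end{thm}

For $L=\R^d$ this is a condition on eigenvalues. Square summable conditions of this kind were found for eigenvalues of linearly recurrent systems in \cite{CDHM} and \cite{BDM}. A general point of a wall has no eigenfunction, so we will work instead with finite averages along $L$.

Call a bounded Borel function $g$ on $X$ \emph{$R$-local} if $g(x)$ depends only on $x[R]$, and \emph{local} if it is $R$-local for some $R$. Local functions are dense in $L^2(X,\mu)$. If $g$ is $R$-local then $U^tg$ is $(R+|t|)$-local, and $U_\omega^ng$ is $1$-local as soon as $B_R\subseteq\phi^nB_1$. The proof of Theorem~\ref{t:crit} depends on the following inequality, in which it is essential that the constant does not depend on the functions.

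\begin{lem}\label{l:key}
There is $k\ge1$ such that for every $w\in\phi^k\Xi$ there is a constant $C_w$ with
\[
\|g+g'\|_2\le C_w\,\|g+U^wg'\|_2
\]
for all $3$-local functions $g$ and $g'$.
\end{lem}

\begin{proof}
Let $R_0=\rho(4)$, and choose $k$ so that each $\phi^k\tau_i$ contains $B_{R_0+4}$ in its interior. Let $w=\phi^kz$ with $z\in\Xi$. Some $y\in X$ contains both $\tau_i$ and $\tau_i+z$ for some $i$, and then $x_0=\omega^ky$ satisfies
\begin{equation}\label{e:x0}
x_0[R_0+4]=(T^wx_0)[R_0+4].
\end{equation}
Put
\[
h=|g+g'|^2,\qquad \Omega=\{x:x[3]=(T^wx)[3]\},\qquad I=\int_{B_{R_0+1}}h(T^tx_0)\,dt.
\]
For every $x\in X$ there is $s\in B_{R_0}$ with $(T^sx_0)[4]=x[4]$. As $h$ is nonnegative and $3$-local, it follows that $\int_{B_1}h(T^tx)\,dt\le I$. Integrating over $x$ gives
\[
\vol(B_1)\int_Xh\,d\mu\le I.
\]

By \eqref{e:x0}, $T^tx_0\in\Omega$ for all $t\in B_{R_0+1}$. The function $1_\Omega h$ is $(3+|w|)$-local. Let $R_1=R_0+4+|w|$ and $R_2=\rho(R_1)+R_0+1$. For every $x\in X$ there is $s\in B_{\rho(R_1)}$ with $(T^sx)[R_1]=x_0[R_1]$, and so $\int_{B_{R_2}}(1_\Omega h)(T^tx)\,dt\ge I$. Integrating over $x$ again,
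\[
I\le\vol(B_{R_2})\int_\Omega h\,d\mu.
\]
On $\Omega$ we have $U^wg'=g'$, so $\int_\Omega h\,d\mu\le\|g+U^wg'\|_2^2$. The lemma follows with $C_w=R_2^{d/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{t:crit}}]
Let $k$ be as in Lemma~\ref{l:key} and let $\eps=\|\phi^k\|^{-1}$. Put $w=\phi^kz$, $L_n=\phi^{-n}L$ and $P=\ell+L^\perp$. Let $f$ be a local function, choose $n_0$ so that $U_\omega^nf$ is $1$-local for all $n\ge n_0$, and let
\[
\cn=\{n\ge n_0:\dist(w,L_n)<1\}.
\]
If $\dist(z,L_{n+k})<\eps$ then $\dist(w,L_n)<1$, and $\phi^{n+k}z=\phi^nw$. Since local functions are dense, it is therefore enough to prove that
\begin{equation}\label{e:goal}
\sum_{n\in\cn}\int_P|\ee(\xi\cdot\phi^nw)-1|^2\,d\sigma_f(\xi)<\infty.
\end{equation}

Let $\lambda_n$ be normalized Lebesgue measure on the unit ball of $L_n$. For $n\in\cn$ define
\[
g_n=\int\ee(-\ell\cdot\phi^nt)\,U^tU_\omega^nf\,d\lambda_n(t),
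\qquad
m_n(\xi)=\int\ee\big((\xi-\ell)\cdot\phi^nt\big)\,d\lambda_n(t).
\]
The function $g_n$ is $2$-local, and $m_n=1$ on $P$. By \eqref{e:comm} and the spectral theorem, for all $v\in\R^d$ and $c\in\C$,
\begin{equation}\label{e:mult}
\|U^vg_n-cg_n\|_2^2=\int_{\R^d}|\ee(\xi\cdot\phi^nv)-c|^2\,|m_n(\xi)|^2\,d\sigma_f(\xi).
\end{equation}

Write $w=t_n+v_n$ with $t_n\in L_n$ and $v_n\perp L_n$, so that $|t_n|\le|w|$ and $|v_n|<1$. Let $c_n=\ee(\ell\cdot\phi^nt_n)$. We apply Lemma~\ref{l:key} to the $3$-local functions $g=-c_nU^{v_n}g_n$ and $g'=g_n$, and obtain
\begin{equation}\label{e:transfer}
\|U^{v_n}g_n-\overline{c_n}\,g_n\|_2\le C_w\|U^wg_n-c_nU^{v_n}g_n\|_2=C_w\|U^{t_n}g_n-c_ng_n\|_2.
\end{equation}
Thus a displacement across $L_n$ is controlled by a displacement along $L_n$. For $\xi\in P$ we have $c_n=\ee(\xi\cdot\phi^nt_n)$, because $\phi^nt_n\in L$. So by \eqref{e:mult}, the square of the left side of \eqref{e:transfer} is at least the $n$th term of \eqref{e:goal}.

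It remains to show that the right side of \eqref{e:transfer} is square summable. This is a lacunary square function estimate of a familiar type (compare \cite{JOR}). Let
\[
a_n(\xi)=\max\{|(\xi-\ell)\cdot u|:u\in L\cap\phi^nB_1\},
\]
which is the length of the orthogonal projection of $(\phi^*)^n(\xi-\ell)$ to $L_n$. Suppose $\xi\notin P$, so that $a_n(\xi)>0$. The decay of the Fourier transform of a ball gives $|m_n(\xi)|\le C\min(1,a_n(\xi)^{-1})$, with $C$ depending only on $\dim L$. Also $|\ee(\xi\cdot\phi^nt_n)-c_n|\le\min(2,2\pi|w|a_n(\xi))$. Hence
\begin{equation}\label{e:min}
|\ee(\xi\cdot\phi^nt_n)-c_n|\,|m_n(\xi)|\le C'\min\big(a_n(\xi),a_n(\xi)^{-1}\big),
\end{equation}
where $C'$ does not depend on $n$ or $\xi$. Choose $q$ with $B_2\subseteq\phi^qB_1$. Then $a_{n+q}(\xi)\ge2a_n(\xi)$ for all $n$, and summing geometric series in each residue class modulo $q$ gives
\[
\sum_{n\ge0}\min\big(a_n(\xi),a_n(\xi)^{-1}\big)^2\le3q.
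\]
For $\xi\in P$ the left side of \eqref{e:min} is zero. So by \eqref{e:mult},
\[
\sum_{n\in\cn}\|U^{t_n}g_n-c_ng_n\|_2^2\le3q\,(C')^2\|f\|_2^2,
\]
which proves \eqref{e:goal}.
\end{proof}

\section{Walls and directional eigenvalues}\label{s:walls}

Fix $\eps$ as in Theorem~\ref{t:crit}. By decreasing it we may assume that every nonzero return vector has length at least $\eps$. Define
\[
\cR=\{M\in\G_d:\phi^{-n}M\text{ is an $\eps$-row direction for all }n\ge0\}.
\]
By Lemma~\ref{l:finite}, $\cR$ is finite and its members are spanned by return vectors. Since $\phi^{-1}\cR\subseteq\cR$, they are permuted by $\phi$. The set $\cR$ contains $\{0\}$ and $\R^d$ and is closed under intersections. Thus each $L\in\G_d$ is contained in a smallest member of $\cR$, which we denote by $\overline L$.

We also fix a power $\psi=\phi^p$, $p\ge1$, such that no quotient of two distinct eigenvalues of $\psi$ is a root of unity. For every $q\ge1$ the map $\lambda\mapsto\lambda^q$ is injective on the spectrum of $\psi$ and has nonzero derivative there, so $\psi$ is a polynomial in $\psi^q$. Hence every $\psi^q$-invariant subspace is $\psi$-invariant. In particular $\psi M=M$ for all $M\in\cR$.

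\subsection{The directions of the walls}

\begin{thm}\label{t:walls}
Every carrier of $\sigma^T$ is a translate of $M^\perp$ for some $M$ in the finite set $\cR$.
\end{thm}

The proof requires two lemmas. The first is a version of Pisot's countability argument (see \cite{Salem}). We say that $\cn\subseteq\N$ is \emph{syndetic} if it is infinite and has bounded gaps.

\begin{lem}\label{l:count}
Let $A$ be an expanding linear map of a finite dimensional real vector space $V$, let $Z$ be a finite set that spans $V$, and let $\cn$ be syndetic. Then there are only countably many linear functionals $\xi$ on $V$ such that $\ee(\xi(A^nz))\to1$ along $\cn$ for every $z\in Z$.
\end{lem}

\begin{proof}
Use the norm $\|\xi\|=\max_{z\in Z}|\xi(z)|$. There is $K\ge1$ such that $\|\xi\circ A^{n'}\|\le K\|\xi\circ A^n\|$ for all $\xi$ and all consecutive $n<n'$ in $\cn$. Let $\delta=1/(8K)$. For $N\in\cn$, let $E_N$ be the set of $\xi$ such that $\dist(\xi(A^nz),\Z)\le\delta$ for all $z\in Z$ and all $n\ge N$ in $\cn$. It suffices to show that $E_N$ is discrete.

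Suppose $\eta\in E_N-E_N$ and $\|\eta\circ A^n\|\le2\delta$ for some $n\ge N$ in $\cn$. For the next element $n'$ of $\cn$, each number $\eta(A^{n'}z)$ has modulus at most $1/4$ and is within $2\delta\le1/4$ of an integer. That integer is $0$, so $\|\eta\circ A^{n'}\|\le2\delta$. By induction $\eta\circ A^n$ stays bounded along $\cn$, and $\eta=0$ since $A$ is expanding. Thus $\|\eta\circ A^N\|>2\delta$ for all nonzero $\eta\in E_N-E_N$.
\end{proof}

\begin{lem}\label{l:grass}
Let $L\in\G_{e,d}$, let $M$ be a limit point of the sequence $\psi^{-n}L$, $n\ge0$, and let $\cu\subseteq\G_{e,d}$ be a neighborhood of $M$. Then for some $q\ge1$ the set
\[
\{n\ge0:\psi^{-n-jq}L\in\cu\text{ for }0\le j<d\}
\]
is syndetic.
\end{lem}

\begin{proof}
Embed $\G_{e,d}$ in the projective space of $\bigwedge^e\C^d$. Let $u$ represent $L$, and let $A=\bigwedge^e\psi^{-1}$. Keeping the dominant terms in the Jordan decomposition, we can write
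\[
A^nu=n^a\beta^n\big(\zeta_1^nu_1+\dots+\zeta_s^nu_s+o(1)\big),
\]
where $a\ge0$, $\beta>0$, $|\zeta_i|=1$, and $u_1,\dots,u_s$ are linearly independent eigenvectors. Let $G$ be the compact group generated by $\zeta=(\zeta_1,\dots,\zeta_s)$. Then $M$ is represented by $\sum_i\gamma_iu_i$ for some $\gamma\in G$. There is a neighborhood $W$ of the identity in $G$ such that $\psi^{-n}L\in\cu$ whenever $n$ is large and $\zeta^n\in\gamma W^d$, where $W^d$ is the set of products of $d$ elements of $W$. Choose $q\ge1$ with $\zeta^q\in W$. Then the set in the lemma contains all large $n$ with $\zeta^n\in\gamma W$. These form a syndetic set, since the rotation of $G$ by $\zeta$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{t:walls}}]
Let $P=\ell+L^\perp$ be a carrier, with $L\in\G_{e,d}$ and $\ell\in L$. Since $(\phi^*)^nP$ is a carrier parallel to $(\phi^{-n}L)^\perp$, it is enough to show that $L$ is an $\eps$-row direction. We may assume $e\ge1$.

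Let $M$ be a limit point of $\psi^{-n}L$, and let $z_0$ be any return vector with $\dist(z_0,M)<\eps$. By Lemma~\ref{l:finite} there are also linearly independent return vectors $z_1,\dots,z_e$ at distance less than $\eps$ from $M$. Apply Lemma~\ref{l:grass} to
\[
\cu=\{M'\in\G_{e,d}:\dist(z_i,M')<\eps\text{ for }0\le i\le e\},
\]
obtaining $q$ and a syndetic set $\cn$. Let
\[
Z=\{\psi^{jq}z_i:0\le i\le e,\ 0\le j<d\},\qquad V=\spn(Z).
\]
By the Cayley--Hamilton theorem $V$ is $\psi^q$-invariant, so it is $\psi$-invariant.

For $n\in\cn$ and all $i,j$ we have $\dist(z_i,\psi^{-n-jq}L)<\eps$. By Theorem~\ref{t:crit}, almost every $\xi\in P$ therefore satisfies $\ee(\xi\cdot\psi^nz)\to1$ along $\cn$ for all $z\in Z$. By Lemma~\ref{l:count}, such $\xi$ lie in countably many translates of $V^\perp$. Thus the restriction of $\sigma^T$ to $P$ is concentrated on countably many translates of $(L+V)^\perp$. Since $P$ is a carrier, $V\subseteq L$.

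But $\dim V\ge e$, so $L=V$. Hence $\psi L=L$, and $M=L$. We have shown that an arbitrary return vector $z_0$ at distance less than $\eps$ from $L$ belongs to $V=L$.
\end{proof}

\begin{rmk}
The diffraction measure of the markers, with weights depending on their types, is absolutely continuous with respect to $\sigma^T$ \cite{Dw}. So for a substitution tiling of the plane, the continuous part of the diffraction can give positive mass to lines in only finitely many directions.
\end{rmk}

\subsection{Characterizing directional eigenvalues}

\begin{thm}\label{t:eig}
Let $L$ be any direction.
\begin{enumerate}
\item The direction $L$ eigenfunctions and the direction $\overline L$ eigenfunctions have the same closed linear span.
\item A vector $\ell\in L$ is a direction $L$ eigenvalue if and only if there is $\xi\in\ell+L^\perp$ such that
\begin{equation}\label{e:eig}
\lim_{n\to\infty}\ee(\xi\cdot\psi^nz)=1\qquad\text{for all }z\in\Xi\cap\overline L.
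\end{equation}
\end{enumerate}
\end{thm}

For the sufficiency of \eqref{e:eig} we need the convergence to be uniform. The case $M=\R^d$ of the next lemma is in \cite{Sol07}, and our proof is similar.

\begin{lem}\label{l:unif}
Let $M\in\cR$ and $\xi\in\R^d$. If $\ee(\xi\cdot\psi^nz)\to1$ for each $z\in\Xi\cap M$, then the convergence is uniform on $\Xi\cap M$.
\end{lem}

\begin{proof}
First we show that there is a finite set $D$ such that every $z\in\Xi$ has the form
\begin{equation}\label{e:digits}
z=\sum_{j=0}^J\phi^jd_j,\qquad d_j\in D.
\end{equation}
Write $z=c(\tau')-c(\tau)$ with $\tau,\tau'\in x$. Let $z_j$ be the difference of the markers of the two tiles of $\omega^{-j}x$ whose images under $\omega^j$ contain $\tau'$ and $\tau$. The vectors $z_j-\phi z_{j+1}$ lie in a fixed finite set. Since $\phi$ is expanding, $|z_J|$ is bounded by a constant independent of $z$ once $J$ is large enough. By FLC, $z_J$ then lies in a fixed finite set, and \eqref{e:digits} follows.

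Let $\Gamma\supseteq\Xi$ be the group generated by $\bigcup_{j\ge0}\phi^jD$. By (F4) it is free abelian of finite rank. So is the subgroup $\Gamma_M$ generated by $\Xi\cap M$, and $\psi\Gamma_M\subseteq\Gamma_M$. Using a basis of $\Gamma_M$, we can find $b_n\in\operatorname{Hom}(\Gamma_M,\R)$ with $b_n\to0$ and $\ee(\xi\cdot\psi^nz)=\ee(b_n(z))$ for $z\in\Gamma_M$. The homomorphisms $b_{n+1}-b_n\circ\psi$ are integer valued and tend to $0$. So for some $N$ we have $b_{N+n}=b_N\circ\psi^n$ for all $n\ge0$.

Thus $b_N$ lies in the contracting subspace for composition with $\psi$, that is, the sum of the generalized eigenspaces with eigenvalues of modulus less than $1$. The restriction map $\operatorname{Hom}(\Gamma,\R)\to\operatorname{Hom}(\Gamma_M,\R)$ is onto and commutes with this composition, so it maps one contracting subspace onto the other. Hence $b_N$ extends to $b\in\operatorname{Hom}(\Gamma,\R)$ such that $b\circ\phi^j\to0$ exponentially fast. By \eqref{e:digits}, for all $z\in\Xi\cap M$,
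\[
|b_{N+n}(z)|=|b(\phi^{pn}z)|\le\sum_{j\ge pn}\max_{v\in D}|b(\phi^jv)|,
\]
and the right side tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{t:eig}}]
Put $M=\overline L$. By Theorem~\ref{t:walls}, a carrier contained in $\ell+L^\perp$ is a translate of $(M')^\perp$ with $M'\in\cR$ and $M'\supseteq L$. Then $M'\supseteq M$. So the restriction of $\sigma^T$ to $\ell+L^\perp$ is concentrated on countably many translates of $M^\perp$, and every direction $L$ eigenfunction is an orthogonal sum of direction $M$ eigenfunctions. Since $L\subseteq M$, this proves (1).

If $\ell$ is a direction $L$ eigenvalue, it follows that $\ell+L^\perp$ contains a wall that is a translate of $M^\perp$. We apply Theorem~\ref{t:crit} to this wall. For $z\in\Xi\cap M$ every multiple of $p$ occurs as an index in \eqref{e:crit}, so almost every point of the wall satisfies \eqref{e:eig}.

For the converse we use positivity of correlations, in the way Strungaru \cite{Str} produces Bragg peaks for Meyer sets. Suppose $\xi\in\ell+L^\perp$ satisfies \eqref{e:eig}. By Lemma~\ref{l:unif} there is $n$ such that $\eta=(\psi^*)^n\xi$ satisfies $|\ee(\eta\cdot z)-1|\le1/4$ for all $z\in\Xi\cap M$. Choose $\delta>0$ with $2\delta<\eps$ and $4\pi\delta|\eta|\le1/4$. Let $f$ be the indicator function of the set of tilings that have a marker of type $1$ of norm less than $\delta$. Then $(U^tf,f)\ge0$ for all $t$.

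If $t\in M$ and $(U^tf,f)\ne0$, then $|t-z|<2\delta$ for some $z\in\Xi$. As $M$ is an $\eps$-row direction, $z\in M$, and so $|\ee(\eta\cdot t)-1|\le1/2$. Hence
\[
\operatorname{Re}\big(\ee(-\eta\cdot t)(U^tf,f)\big)\ge\tfrac12(U^tf,f)\qquad\text{for all }t\in M.
\]
Averaging over large balls in $M$ gives
\[
\sigma_f(\eta+M^\perp)\ge\tfrac12\sigma_f(M^\perp)\ge\tfrac12\Big(\int f\,d\mu\Big)^2>0.
\]
So $\eta+M^\perp$ is a wall, and so is its image $\xi+M^\perp\subseteq\ell+L^\perp$ under $(\psi^*)^{-n}$.
\end{proof}

\section{The structure of $\ce_T$ and $\cw_T$}\label{s:struct}

A direction that is perpendicular to a nonzero eigenvalue is never ergodic. The following definition accounts for the other non-ergodic directions.

\begin{dfn}
A direction $M$ is \emph{exceptional} if it is maximal among the non-ergodic directions and $M^\perp\cap\Sigma_T=\{0\}$.
\end{dfn}

\subsection{The general case}

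\begin{thm}\label{t:main}
A substitution action $T$ of $\R^d$ has only finitely many exceptional directions $M_1,\dots,M_r$, where $r\ge0$, and the following hold.
\begin{enumerate}
\item Each $M_i$ is a row direction, different from $\R^d$ and spanned by return vectors. The $M_i$ are permuted by $\phi$.
\item A direction $L$ is not in $\ce_T$ if and only if $L^\perp\cap\Sigma_T\ne\{0\}$ or $L\subseteq M_i$ for some $i$.
\item The sum $\spn(\Sigma_T)+M_1^\perp+\dots+M_r^\perp$ is direct. In particular $r\le d$.
\end{enumerate}
\end{thm}

Let $\ci_M$ be the $\sigma$-algebra of $T^{|M}$-invariant sets, and let $\ck$ be the $\sigma$-algebra generated by the eigenfunctions of $T$. Both define factors of $T$. The proof uses the following lemma.

\begin{lem}\label{l:indep}
If $M$ is exceptional then $M^\perp$ is a carrier. If $M_1,\dots,M_r$ are distinct exceptional directions then $\ck,\ci_{M_1},\dots,\ci_{M_r}$ are mutually independent.
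\end{lem}

\begin{proof}
The eigenvalues of the factor $\ci_M$ lie in $M^\perp\cap\Sigma_T=\{0\}$, so this factor is weak mixing. If $L\not\subseteq M$ then $L+M\in\ce_T$ by maximality, so $L$ acts ergodically on $\ci_M$. By Lemma~\ref{l:ew},
\begin{equation}\label{e:twm}
\text{the action of $L$ on $\ci_M$ is weak mixing whenever $L\not\subseteq M$.}
\end{equation}
Let $F\in L^2(X,\mu)$ be nonzero and $\ci_M$-measurable, with mean zero. Then $\sigma_F$ is concentrated on $M^\perp$. A proper affine subspace of $M^\perp$ is a translate of $L^\perp$ for some $L\supsetneq M$, and it is $\sigma_F$-null by \eqref{e:twm}. So $M^\perp$ is a carrier.

Suppose inductively that $\ci_{M_1},\dots,\ci_{M_{j-1}}$ are independent, so that their join is the product of these factors. By maximality $M_j\not\subseteq M_i$ for $i<j$. By \eqref{e:twm}, $M_j$ acts on this join as a product of weak mixing actions, and hence ergodically. It acts trivially on $\ci_{M_j}$. By the mean ergodic theorem, $\ci_{M_j}$ is independent of the join. Finally, the join of all the $\ci_{M_i}$ is a weak mixing factor of $T$, so it is independent of $\ck$.
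\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{t:main}}]
By Lemma~\ref{l:indep} and Theorem~\ref{t:walls}, every exceptional direction belongs to $\cR$. By \eqref{e:comm}, $\phi$ preserves $\ce_T$ and $\phi^*$ preserves $\Sigma_T$, so $\phi$ permutes the exceptional directions. This gives finiteness and (1). Part (2) holds because every non-ergodic direction is contained in a maximal one, which is either exceptional or perpendicular to a nonzero eigenvalue.

The idea behind (3) is that $\ci_{M_i}$ determines the positions of the tiles in the direction $M_i^\perp$ up to a countable ambiguity, and $\ck$ does the same in the direction $V=\spn(\Sigma_T)$. A linear relation between these directions would then contradict independence. Suppose that
\begin{equation}\label{e:rel}
\xi_0+\xi_1+\dots+\xi_r=0,\qquad\xi_0\in V,\quad\xi_i\in M_i^\perp,
\end{equation}
with not all terms zero. After renumbering, $\xi_1\ne0$.

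For $1\le i\le r$, let $s_i(x)$ be the point of the uniformly discrete set $\pi_{M_i}\Lambda_1(x)$ nearest to $0$, with ties broken lexicographically. The function $s_i$ is $\ci_{M_i}$-measurable. Let $\nu$ be the relatively independent self-joining of $\mu$ over $\ck\vee\ci_{M_2}\vee\dots\vee\ci_{M_r}$. Each $f_\alpha\circ\omega^n$ is an eigenfunction, so $\nu$-almost every pair $(x,x')$ satisfies
\[
s_i(x)=s_i(x')\ \ (2\le i\le r),\qquad f_\alpha(\omega^nx)=f_\alpha(\omega^nx')\ \ (\alpha\in\Sigma_T,\ n\ge0).
\]
For such a pair choose $c\in\Lambda_1(x)$ and $c'\in\Lambda_1(x')$, and put $u=c-c'$. Then
\begin{equation}\label{e:amb}
\xi_i\cdot u\in\xi_i\cdot\big(s_i(x)-s_i(x')\big)+\xi_i\cdot(\Xi-\Xi)\qquad(1\le i\le r).
\end{equation}
So for $i\ge2$ the number $\xi_i\cdot u$ lies in a countable set that does not depend on $(x,x')$.

The same is true for $i=0$. Indeed, $T^cx$ and $T^{c'}x'$ both contain $\tau_1$, which has $0$ in its interior, so the distance between their images under $\omega^n$ tends to $0$. By (F3),
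\[
\ee\big((\phi^*)^n\alpha\cdot u\big)=\frac{f_\alpha(\omega^nT^cx)}{f_\alpha(\omega^nT^{c'}x')}\longrightarrow1\qquad(\alpha\in\Sigma_T).
\]
Apply Lemma~\ref{l:count} to $\phi^*$ on $V$, with $\cn=\N$ and $Z$ a basis consisting of eigenvalues. It shows that there are only countably many possibilities for the functional $\alpha\mapsto\alpha\cdot u$ on $V$.

By \eqref{e:rel} and \eqref{e:amb}, the random variable $\xi_1\cdot s_1(x)-\xi_1\cdot s_1(x')$ is therefore $\nu$-almost surely in a fixed countable set. By Lemma~\ref{l:indep}, its two terms are independent under $\nu$. Their common distribution has no atoms. To see this, fix $x\in X$ and $a\in\R$. The set of $t$ with $a\in\xi_1\cdot\Lambda_1(T^tx)$ is a countable union of hyperplanes, so $\mu\{x:\xi_1\cdot s_1(x)=a\}=0$ by Fubini's theorem. The difference of two independent random variables without atoms has no atoms, and we have a contradiction.
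\end{proof}

\begin{cor}\label{c:trans}
A substitution action is ergodic in a direction $L$ if and only if $T^{|L}$ is topologically transitive.
\end{cor}

\begin{proof}
Ergodicity implies transitivity since $\mu$ has full support. If $L\notin\ce_T$, then either $L\subseteq M_i$ and Lemma~\ref{l:rowbad} applies, or some $f_\alpha$ is a nonconstant continuous $T^{|L}$-invariant function.
\end{proof}

\begin{cor}\label{c:wm}
Let $T$ be a weak mixing substitution action. For a direction $L$ the following are equivalent.
\begin{enumerate}
\item $T$ is weak mixing in the direction $L$.
\item $L$ is contained in none of the $r\le d$ exceptional directions.
\item $\Xi+L$ is dense in $\R^d$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{t:main} and Lemma~\ref{l:ew}, (2) implies (1). If (1) holds then some $x$ has a dense $T^{|L}$-orbit, so $\Lambda_1(x)+L$ is dense, and (3) follows. If $L\subseteq M_i$ then $\Xi+L$ contains no point $v$ with $0<\dist(v,M_i)<\eps$, so (3) implies (2).
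\end{proof}

By Example~\ref{ex:prod}, the bound $r\le d$ is attained for every $d\ge2$. At the other extreme, part (3) of Theorem~\ref{t:main} gives the following, whether or not $T$ has pure discrete spectrum.

\begin{cor}\label{c:pisot}
If $\Sigma_T$ spans $\R^d$, then $L\in\ce_T$ if and only if $L^\perp\cap\Sigma_T=\{0\}$.
\end{cor}

The hypothesis holds when $\phi$ is multiplication by a Pisot number \cite{Sol07}, and more generally for the Pisot family expansions considered in \cite{LS}.

\subsection{The case $d=2$}

Here is the conjecture of \cite{RRS} in its final form.

\begin{cor}\label{c:plane}
Let $T$ be a weak mixing substitution action of $\R^2$. Then $T$ is weak mixing in the direction of a line $L$ if and only if $L$ is not a row direction. At most two lines are row directions, and each is spanned by a return vector that is an eigenvector of $\phi^2$. In particular, $T$ is weak mixing in every direction in each of the following cases.
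\begin{enumerate}
\item The map $\phi^2$ has no real eigenvalue.
\item The space $X$ is invariant, up to renaming the types, under a rotation whose angle is not a multiple of $\pi/2$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{l:rowbad}, Theorem~\ref{t:main} and Corollary~\ref{c:wm}, the lines not in $\cw_T$, the lines that are row directions, and the exceptional directions are all the same. There are at most two of them and $\phi$ permutes them, so $\phi^2$ fixes each. A rotation as in (2) also permutes them, but its square fixes no line.
\end{proof}

\begin{example}
Suppose $\phi$ is multiplication by $\lambda\in\C\setminus\R$, and $\lambda$ is not a complex Pisot number. Then $T$ is weak mixing \cite[Theorem 5.1]{Sol97}. By Corollary~\ref{c:plane}, it is weak mixing in every direction provided $\lambda$ is not purely imaginary. An instance is the five-fold tiling of Godr\`eche and Lan\c con \cite{GL}, in its version with fractal tiles.
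\end{example}

\begin{example}\label{ex:table}
The table tiling has $\Sigma_T=\Z[1/2]^2$, and its spectrum has a nontrivial continuous part \cite{Rob99}. By Corollary~\ref{c:pisot}, a line $L$ is non-ergodic if and only if $L^\perp\cap\Z[1/2]^2\ne\{0\}$, that is, if and only if $L$ is rational. This is the equality conjectured in \cite[Example 5.9]{RRS}.
\end{example}

\section{Some additional results}\label{s:add}

\subsection{The pattern formed by the rows}

The definition of a row direction only separates the rows of a given type. In fact the rows of all types together form a pattern of finite local complexity in $M^\perp$. The proof adapts the maximality argument by which Feng \cite{Feng} passes from weak separation to finite type for iterated function systems on the line.

\begin{prop}\label{p:flc}
If $M\in\cR$ and $x\in X$, then $\pi_M(\Lambda(x)-\Lambda(x))$ has finitely many points in each bounded set.
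\end{prop}

\begin{proof}
Say that two tiles are in the same \emph{row} if they have the same type and their markers differ by an element of $M$. Since $M$ is a row direction, the number of rows formed by the tiles that meet $M$ is bounded over all tilings in $X$. Choose a tiling for which this number is largest, and let $Q$ be a patch consisting of one tile from each of these rows. By maximality, if a tiling in $X$ contains $Q+s$, then each of its tiles that meets $M+s$ is in the same row as a tile of $Q+s$.

By the compactness of $X$, there is $\delta>0$ such that for any $y,y'\in X$, every tile of $y$ contains a ball of radius $\delta$ that lies in a single tile of $y'$. By (F1) we can fix $n$ so that for every ball $B$ of radius $\delta$, every tiling in $X$ contains a translate of $Q$ in the interior of $\psi^nB$.

Now let $\tau,\tau'\in x$ with $|\pi_M(c(\tau')-c(\tau))|\le R$, and let $t$ be the orthogonal projection of $c(\tau')-c(\tau)$ to $M$. Taking $y=x$ and $y'=T^tx$, we find a ball $B\subseteq\tau$ of radius $\delta$ and a tile $\tau''\in x$ with $B+t\subseteq\tau''$. The vector $c(\tau'')-c(\tau')$ is bounded in terms of $R$, so by FLC it has finitely many possible values.

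The patch $\omega^{pn}(\tau)$ contains some $Q+s$ inside $\psi^nB$. Since $M+s$ meets $\psi^nB$ and $\psi^nt\in M$, it also meets $\psi^n\tau''$. So some tile of $\omega^{pn}(\tau'')$ is in the same row as a tile of $\omega^{pn}(\tau)$. This leaves finitely many possible values for $\pi_M\psi^n(c(\tau'')-c(\tau))$. As $\psi$ induces a bijection of $\R^d/M$, the same is true of $\pi_M(c(\tau'')-c(\tau))$, and hence of $\pi_M(c(\tau')-c(\tau))$.
\end{proof}

\begin{cor}
If a substitution action of $\R^2$ has an exceptional direction, then both eigenvalues of $\phi^2$ are real, and neither has a Galois conjugate of larger modulus.
\end{cor}

\begin{proof}
We use an argument of Thurston \cite{Thu} and Lagarias \cite{Lag}. Let $M$ be exceptional, so that $\phi^2M=M$. If $\kappa$ is the eigenvalue of $\phi^2$ on $M$, let $\Delta=\Lambda(x)$ and choose $z\ne0$ in $\Xi\cap M$. If $\kappa$ is the eigenvalue on $\R^2/M$, let $\Delta=\pi_M\Lambda(x)$ and choose $z\ne0$ in $\pi_M\Xi$. In both cases $\Delta$ is relatively dense (in $\R^2$ or $M^\perp$), and $\Delta-\Delta$ is locally finite and contains $\kappa^nz$ for all $n\ge0$. Following a line segment in bounded steps, we can write $\kappa^nz$ as a sum of $O(|\kappa|^n)$ elements of a fixed finite set. If $\kappa'$ is a conjugate of $\kappa$, there is a $\Q$-linear map $h:\R^2\to\C$ with $h(\kappa^nz)=(\kappa')^n$ for all $n$. Therefore $|\kappa'|^n=O(|\kappa|^n)$.
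\end{proof}

So a third case can be added to Corollary~\ref{c:plane}: the two eigenvalues of $\phi$ are Galois conjugates of different moduli.

\subsection{Substitution $\Z^d$-actions}

Let $S$ be the shift action of a primitive aperiodic substitution that replaces each symbol by a rectangular block of a fixed size, with all sides at least $2$. In \cite{RRS}, directional properties of $S$ are defined through its unit suspension $\widetilde S$. In particular, $S$ is ergodic in a direction whenever $\widetilde S$ is.

\begin{prop}
The action $S$ is ergodic in every direction $L$ with $L^\perp\cap\Z^d=\{0\}$. The carriers for $\widetilde S$ are translates of finitely many subspaces, each spanned by integer vectors.
\end{prop}

\begin{proof}
The suspension $\widetilde S$ is a substitution action on tilings by labeled unit cubes, with $\Xi\subseteq\Z^d\subseteq\Sigma_{\widetilde S}$. The second statement follows from Theorem~\ref{t:walls}. Every eigenvalue $\xi$ satisfies \eqref{e:eig} with $L=\R^d$. In the proof of Lemma~\ref{l:unif} for $M=\R^d$, the group $\Gamma_M$ is now a lattice in $\R^d$, so $b_N\circ\psi^n\to0$ forces $b_N=0$. Thus $\xi\in\Q^d$, and the first statement follows from Corollary~\ref{c:pisot}.
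\end{proof}

\section{Further directions}

Theorem~\ref{t:walls} gives a finite list of candidates for the directions of the carriers, but it does not say which candidates occur. For the table tiling it confines any walls in the continuous part of the spectrum to finitely many rational directions. The route suggested in \cite{RRS} to the result of Example~\ref{ex:table} was to show that there are no such walls. We did not need this, and we have not proved it.

Our results concern the measure $\mu$, and hence almost every orbit of $T^{|L}$. It would be interesting to know when $T^{|L}$ is minimal or uniquely ergodic. For a weakly mixing self-similar tiling of the plane, is every line that is not parallel to a return vector equidistributed in $X$?

Finally, the proof of Lemma~\ref{l:key} uses little more than repetitivity, while Theorem~\ref{t:walls} depends on having the same set of return vectors at every scale. We do not know whether a weakly mixing linearly repetitive tiling of $\R^d$ can have more than $d$ maximal non-ergodic directions, or even infinitely many.

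\begin{thebibliography}{99}

\bibitem{BDM} X. Bressaud, F. Durand and A. Maass, \emph{Necessary and sufficient conditions to be an eigenvalue for linearly recurrent dynamical Cantor systems}, J. London Math. Soc. \textbf{72} (2005), 799--816.

\bibitem{BS} A. I. Bufetov and B. Solomyak, \emph{On the modulus of continuity for spectral measures in substitution dynamics}, Adv. Math. \textbf{260} (2014), 84--129.

\bibitem{CDHM} M. I. Cortez, F. Durand, B. Host and A. Maass, \emph{Continuous and measurable eigenfunctions of linearly recurrent dynamical Cantor systems}, J. London Math. Soc. \textbf{67} (2003), 790--804.

\bibitem{Dw} S. Dworkin, \emph{Spectral theory and X-ray diffraction}, J. Math. Phys. \textbf{34} (1993), 2965--2967.

\bibitem{Feng} D.-J. Feng, \emph{On the topology of polynomials with bounded integer coefficients}, J. Eur. Math. Soc. \textbf{18} (2016), 181--193.

\bibitem{GL} C. Godr\`eche and F. Lan\c con, \emph{A simple example of a non-Pisot tiling with five-fold symmetry}, J. Phys. I France \textbf{2} (1992), 207--220.

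\bibitem{Host} B. Host, \emph{Valeurs propres des syst\`emes dynamiques d\'efinis par des substitutions de longueur variable}, Ergodic Theory Dynam. Systems \textbf{6} (1986), 529--540.

\bibitem{JOR} R. L. Jones, I. V. Ostrovskii and J. M. Rosenblatt, \emph{Square functions in ergodic theory}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 267--305.

\bibitem{Lag} J. C. Lagarias, \emph{Geometric models for quasicrystals I. Delone sets of finite type}, Discrete Comput. Geom. \textbf{21} (1999), 161--191.

\bibitem{LS} J.-Y. Lee and B. Solomyak, \emph{Pisot family self-affine tilings, discrete spectrum, and the Meyer property}, Discrete Contin. Dyn. Syst. \textbf{32} (2012), 935--959.

\bibitem{LLY} C. Liu, K. Liu and T. Yu, \emph{Directional ergodic theorems, ergodicity, and weak mixing for $\Z^2$-actions}, arXiv:2611.10409.

\bibitem{MM} J. Marshall-Maldonado, \emph{Quantitative weak mixing of self-affine tilings}, arXiv:2408.13228.

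\bibitem{Mil} J. Milnor, \emph{On the entropy geometry of cellular automata}, Complex Systems \textbf{2} (1988), 357--385.

\bibitem{PS} C. Pugh and M. Shub, \emph{Ergodic elements of ergodic actions}, Compositio Math. \textbf{23} (1971), 115--122.

\bibitem{Rob99} E. A. Robinson, Jr., \emph{On the table and the chair}, Indag. Math. \textbf{10} (1999), 581--599.

\bibitem{Rob04} E. A. Robinson, Jr., \emph{Symbolic dynamics and tilings of $\R^d$}, Proc. Sympos. Appl. Math. \textbf{60} (2004), 81--119.

\bibitem{RRS} E. A. Robinson, Jr., J. Rosenblatt and A. A. \c Sahin, \emph{Directional ergodicity, weak mixing and mixing for $\Z^d$- and $\R^d$-actions}, Indag. Math. \textbf{35} (2024); arXiv:2203.06710.

\bibitem{RS} E. A. Robinson, Jr. and A. A. \c Sahin, \emph{Directional weak mixing and directional Kronecker for $\Z^2$-actions}, arXiv:2611.10761.

\bibitem{Salem} R. Salem, \emph{Algebraic Numbers and Fourier Analysis}, Heath, Boston, 1963.

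\bibitem{Sol97} B. Solomyak, \emph{Dynamics of self-similar tilings}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 695--738; corrections, \textbf{19} (1999), 1685.

\bibitem{Sol98} B. Solomyak, \emph{Nonperiodicity implies unique composition for self-similar translationally finite tilings}, Discrete Comput. Geom. \textbf{20} (1998), 265--279.

\bibitem{Sol07} B. Solomyak, \emph{Eigenfunctions for substitution tiling systems}, Adv. Stud. Pure Math. \textbf{49} (2007), 433--454.

\bibitem{ST} B. Solomyak and R. Trevi\~no, \emph{Spectral cocycle for substitution tilings}, Ergodic Theory Dynam. Systems \textbf{44} (2024), 1629--1672.

\bibitem{Str} N. Strungaru, \emph{Almost periodic measures and long-range order in Meyer sets}, Discrete Comput. Geom. \textbf{33} (2005), 483--505.

\bibitem{Thu} W. Thurston, \emph{Groups, tilings, and finite state automata}, AMS Colloquium Lecture Notes, 1989.

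\bibitem{Tre} R. Trevi\~no, \emph{Quantitative weak mixing for random substitution tilings}, arXiv:2006.16980.

\end{thebibliography}

\end{document}
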